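# The exact range of Weierstrass preparation and division in quasianalytic rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parusiński and Rolin proved that a quasianalytic system with Weierstrass preparation in three variables is analytic. We show that much less suffices. In three or more variables, it is enough to have division by a single non-hyperbolic germ, or preparation of its perturbations of arbitrarily high order. We also show that both restrictions are necessary. There is a non-analytic quasianalytic class in which preparation and division hold for all regular germs of two variables, and for all hyperbolic germs in any number of variables.

## 1. Introduction

As in [PR], a *quasianalytic system* $\mathcal C=(\mathcal C_n)$ consists of rings of smooth germs at $0\in\mathbb R^n$ such that:

- $\mathcal C_n$ contains the ring $\mathcal A_n$ of analytic germs;
- $\mathcal C$ is closed under composition, implicit functions and division by a coordinate, hence under differentiation;
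- the Taylor map is injective on each $\mathcal C_n$.

We identify germs with their Taylor series. A *quasianalytic class* is a family of sheaves with these properties at every point [BM, BBB].

Let $x=(x_1,\dots,x_n)$. A series $g(x,y)$ is *regular of order $d\ge1$* if $g(0,y)=y^d\cdot\text{unit}$. Formally, $g=UP_g$ with $U$ a unit and $P_g$ a Weierstrass polynomial. Every $f$ is uniquely $qg+r$, with $r\in\mathbb R[[x]][y]$ of degree $<d$.

A regular $g\in\mathcal C_{n+1}$ is *preparable* if $U,P_g\in\mathcal C_{n+1}$. It *admits division* if $q,r\in\mathcal C_{n+1}$ for all $f\in\mathcal C_{n+1}$. Taking $f=y^d$ shows that division implies preparability. Property $(\mathcal W_m)$ says that every regular germ of $m$ variables is preparable.

We call $g$ *hyperbolic* if, for every arc $\gamma\in(t\mathbb R[[t]])^n$, all roots of $P_g(\gamma(t),y)$ are Puiseux series with real coefficients. For Weierstrass polynomials over a quasianalytic Denjoy–Carleman class, this is the usual condition that all roots be real for real $x$ near $0$, by Hermite's criterion and curve selection.

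### Previous results

For general systems, Elkhadiri and Sfouli [ES] showed that the full division theorem forces $\mathcal C=\mathcal A$. Parusiński and Rolin [PR] showed that $(\mathcal W_3)$ does. Belotto da Silva, Biborski and Bierstone [BBB, §7] showed that preparation in $k+1$ variables implies division in $k$ variables.

More is known for non-analytic quasianalytic Denjoy–Carleman classes. A Weierstrass polynomial admits division if and only if it is hyperbolic, by Childress [Ch] and Chaumat–Chollet [CC]. Preparation fails already in two variables [ABBNZ]. Belotto da Silva and Kiro [BK] recently proved that the two-variable ring is Noetherian for some of these classes and not for others.

To our knowledge, it has remained undecided whether $(\mathcal W_2)$ forces a general system to be analytic.

### New results

**Theorem A.** *Let $\mathcal C\ne\mathcal A$ be a quasianalytic system. Let $n\ge2$, and let $g\in\mathcal C_{n+1}$ be regular and not hyperbolic.*

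*(a) For every $k$ there is a regular $f\in\mathcal C_{n+1}$, with the same $k$-jet as $g$, such that $P_f$ belongs to no quasianalytic system $\mathcal D\supseteq\mathcal C$.*

*(b) No quasianalytic system $\mathcal D\supseteq\mathcal C$ contains the remainders of all $f\in\mathcal C_{n+1}$ on division by $g$.*

This contains the theorems of [PR] and [ES] for systems as defined above. For example, $\mathcal C=\mathcal A$ as soon as the germs $y^2+x_1^2+x_2^2+O(|(x,y)|^k)$ are preparable for one value of $k$.

**Theorem B.** *There is a non-analytic quasianalytic class $\mathcal S$ in which the following germs admit division, and so are preparable:*

*(a) all regular germs of two variables;*

*(b) all hyperbolic germs, in any number of variables.*

*One can choose $\mathcal S$ inside any prescribed non-analytic Denjoy–Carleman class.*

Together, the theorems give a complete classification.

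**Corollary.** *Property $(\mathcal W_m)$ forces analyticity if and only if $m\ge3$. A regular analytic germ of $m$ variables admits division in some non-analytic quasianalytic system if and only if $m\le2$ or the germ is hyperbolic. The same condition characterizes the regular germs of $\mathcal S$ that admit division in $\mathcal S$.*

Our use of the Cauchy–Riemann equations comes from [ES]. The derivations of §5 adapt a method of Ax and Wilkie (see [W]). The function of Lemma 9 is a series of Borel's type.

## 2. A Hensel lemma

Write $\mathcal D_n^{\mathbb C}=\mathcal D_n\otimes\mathbb C$. Let $\mathbb K=\bigcup_m\mathbb C((t^{1/m}))$ be the Puiseux field, and let $\mathfrak m$ be the set of its elements of positive order, including $0$. The following is a standard variant of Tougeron's lemma.

**Lemma 1.** *Let $F\in\mathbb C[[t,s,y]]$, where $s$ is a tuple of variables. Let $\mu\in t\mathbb C[t]$ and $N\ge2\nu+2$, and suppose that*
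$$F(t,s,\mu)\equiv0 \pmod{t^N},\qquad \partial_yF(t,s,\mu)=t^\nu\cdot\text{unit}.$$
*Then $F$ has a unique root $y=\Lambda\in\mathbb C[[t,s]]$ with $\Lambda\equiv\mu \pmod{t^{\nu+1}}$. It satisfies $\Lambda\equiv\mu\pmod{t^{N-\nu}}$. If $F(t,s,u+iv)\in\mathcal D^{\mathbb C}$ for a quasianalytic system $\mathcal D$, then $\Lambda\in\mathcal D^{\mathbb C}$.*

*Proof.* We have
$$t^{-2\nu-1}F(t,s,\mu+t^{\nu+1}w)=a(t,s)+\text{unit}\cdot w+tw^2(\cdots),$$
where $t^{N-2\nu-1}$ divides $a$. This has a unique formal root $w$, which is divisible by $t^{N-2\nu-1}$. For the last assertion, put $w=u+iv$ and apply the implicit function theorem of $\mathcal D$ to the real and imaginary parts. ∎

The last hypothesis holds in particular when $F$ is a polynomial in $y$ over $\mathcal D^{\mathbb C}$.

## 3. Proof of Theorem A

Call $Z\in\mathbb C[[t,s]]$ *sweeping* if its lowest homogeneous part is $t^{b-1}(ct+\kappa s)$, with $b\geq1$, $c\in\mathbb C\setminus\mathbb R$ and $\kappa\in\mathbb R\setminus\{0\}$.

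**Lemma 2.** *Let $\mathcal D$ be a quasianalytic system, let $h\in\mathcal D_1$, and let $Z\in\mathcal D_2^{\mathbb C}$ be sweeping. If the formal series $H=h(Z^K)$ belongs to $\mathcal D_2^{\mathbb C}$ for some integer $K\ge3$, then $h$ is analytic.*

*Proof.* Near the $s$-axis, write $Z(t,ts)=t^bu(t,s)$. The function $u$ is of class $\mathcal D^{\mathbb C}$ at each point of the axis, and $u(0,s)=c+\kappa s$.

Put $\tau=t|u|^{1/b}$ and $\theta=\arg u$. Then $\theta(0,\cdot)$ maps $\mathbb R$ diffeomorphically onto an interval $J$ of length $\pi$. Hence $(\tau,\theta)$ is a coordinate system of class $\mathcal D$ at each point of the axis.

Fix an open interval $J'\Subset J$ of length $>2\pi/3$. In the new coordinates, $H(t,ts)$ is a bounded smooth function $\tilde H$ on some $(-\epsilon,\epsilon)\times J'$, and $Z(t,ts)=\tau^be^{i\theta}$.

The identity $dH\wedge dZ=0$ holds formally, so it holds near $0$ by quasianalyticity. Thus, for $\tau>0$, $\tilde H$ is a holomorphic function of $\zeta=Kb\log\tau+iK\theta$. Its domain is a left half-strip of width $>2\pi$.

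For each $\theta\in J'$, the germ $\tilde H(\cdot,\theta)$ lies in $\mathcal D_1^{\mathbb C}$ and has Taylor series $h(\tau^{Kb}e^{iK\theta})$. By quasianalyticity, this germ depends only on $e^{iK\theta}$. It equals $h(\pm\tau^{Kb})$ when $e^{iK\theta}=\pm1$.

The identity theorem now shows that $\tilde H$ takes equal values at $\zeta$ and $\zeta+2\pi i$. So it is a bounded holomorphic function of $e^\zeta$ on a punctured disc, and agrees with $h$ on both real half-axes near $0$. The singularity is removable, so $h$ is analytic. ∎

**Lemma 3.** *Let $n\ge2$, let $\gamma\in(t\mathbb R[t])^n$ have $\gamma_1=\pm t^e$, and let $\lambda\in t\mathbb C[[t]]\setminus\mathbb R[[t]]$. Put*
$$x_N(t,s)=\gamma(t)+(0,t^Ns,0,\dots,0).$$
*There is an integer $a\geq1$ with the following property. For arbitrarily large $N$, there is $\varphi\in\mathbb R[x,y]$ with $\varphi(0)=0$ such that $\varphi(x_N,\Lambda)$ is sweeping for every $\Lambda\in\mathbb C[[t,s]]$ with $\Lambda\equiv\lambda\pmod{t^{a+1}}$.*

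*Proof.* For $p\in t\mathbb R[t]$, define $m_p\in\mathbb R[X,y]$ by $m_p(t^e,y)=\prod(y-\tilde p)$. Here $\tilde p$ runs over the distinct polynomials $p(\zeta t)$ with $\zeta^e=1$. Then $m_p(t^e,p)=0$, and $\partial_ym_p(t^e,p)$ is a nonzero real polynomial.

Write $\lambda=p+c_0t^j+\cdots$, with $p$ real of degree $<j$ and $c_0\notin\mathbb R$. For $\tilde p\ne p$, the series $\lambda-\tilde p$ and $p-\tilde p$ have the same leading term. Therefore $m_p(t^e,\lambda)=ct^a+\cdots$ with $c\notin\mathbb R$.

Write $\partial_ym_{\gamma_2}(t^e,\gamma_2)=\kappa t^{a'}+\cdots$ with $\kappa\neq0$. For $N>a'$, the lowest homogeneous part of $m_{\gamma_2}(t^e,\gamma_2+t^Ns)$ is $\kappa t^{N+a'}s$. Take any such $N$ with $N+a'+1=a+el$ for an integer $l\ge0$. With $X=\pm x_1$, put
$$\varphi=m_{\gamma_2}(X,x_2)+X^lm_p(X,y).$$
The lowest homogeneous part of $\varphi(x_N,\Lambda)$ is $t^{N+a'}(ct+\kappa s)$. ∎

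**Proof of Theorem A.** A formal series that converges on every real line through $0$ is convergent [BS]. Since $\mathcal C\neq\mathcal A$, there is therefore a non-analytic $h\in\mathcal C_1$ with $h(0)=0$.

The existence of a non-real root of $P_g(\gamma,y)$ persists under perturbations of $g$ and $\gamma$ of sufficiently high order. Indeed, $P_g$ depends continuously on $g$ in the adic topology, and roots in $\mathbb K$ depend continuously on coefficients.

Given $0\ne\Delta\in\mathbb R[[x]]$, we can thus find $\gamma\in(t\mathbb R[t])^n$ such that
$$\gamma_1=\pm t^e,\qquad\Delta(\gamma)\ne0,\qquad P_g(\gamma,y)\text{ has a non-real root}.\tag{1}$$
To do so, start with an arc witnessing non-hyperbolicity. Perturb it so that $x_1\Delta$ does not vanish on it, reparametrize it preserving orientation, and truncate. We may also replace $t$ by a power of $t$, to make any given root an ordinary power series.

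*(a)* Choose $\gamma$ as in (1), with $\Delta=1$. Let $T$ be a Taylor polynomial of $g$ of high degree, and put $g_0=T+x_1^j$ with $j$ large. Then $g_0$ is regular of order $d$, has the same $k$-jet as $g$, and $g_0(\gamma,y)$ has a non-real root $\lambda\in\mathfrak m$.

The polynomial $T(\gamma,\cdot)$ has finitely many critical values, so we may choose $j$ to make $\lambda$ a simple root. We may assume $\lambda\in t\mathbb C[[t]]$. Let $\nu=\operatorname{ord}\partial_yg_0(\gamma,\lambda)$.

Take $N\ge2\nu+a+2$ and $\varphi$ as in Lemma 3. Take $K>\max(N,k,d)$, and set
$$f=g_0+h(\varphi^K).$$
Let $\mu$ be the truncation of $\lambda$ modulo $t^N$. Modulo $t^N$, we have
$$f(x_N,\mu)\equiv0,\qquad \partial_yf(x_N,\mu)\equiv\partial_yg_0(\gamma,\lambda).$$
So $f(x_N,y)$ satisfies the two displayed conditions of Lemma 1. So does $P_f(x_N,y)$, which differs from it by a unit factor.

Suppose that $P_f\in\mathcal D_n[y]$. Lemma 1 gives a root $\Lambda\in\mathcal D_2^{\mathbb C}$ with $\Lambda\equiv\lambda\pmod{t^{N-\nu}}$. Then $Z=\varphi(x_N,\Lambda)\in\mathcal D_2^{\mathbb C}$ is sweeping. Since $g_0$ is a polynomial,
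$$h(Z^K)=-g_0(x_N,\Lambda)\in\mathcal D_2^{\mathbb C}.$$
This contradicts Lemma 2.

*(b)* Suppose that $\mathcal D$ contains all the remainders. Dividing $y^d$ gives $P:=P_g\in\mathcal D_n[y]$. Write $P=\prod_mP_m^m$, where the $P_m\in\mathbb R[[x]][y]$ are monic with square-free product.

Choose $\gamma$ as in (1), with $\Delta$ the discriminant of $\prod P_m$. Choose a non-real root $\lambda\in t\mathbb C[[t]]$. It is a root of exactly one $P_m(\gamma,\cdot)$, and is simple there. It is therefore a simple root of $E(\gamma,\cdot)$, where $E=\partial_y^{m-1}P\in\mathcal D_n[y]$.

Let $\nu_0,\nu_1$ be the orders of $\partial_yP_m(\gamma,\lambda)$ and $\partial_yE(\gamma,\lambda)$. Take $N\ge2\nu_0+2\nu_1+a+2$ and $\varphi$ as in Lemma 3.

Lemma 1 gives a formal root $\Lambda\equiv\lambda\pmod{t^{N-\nu_0}}$ of $P_m(x_N,\cdot)$. Since $P_m$ divides $E$, it is also a root of $E(x_N,\cdot)$. Lemma 1 for $E$, with its uniqueness assertion, shows that $\Lambda\in\mathcal D_2^{\mathbb C}$.

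Let $r$ be the remainder of $h(\varphi^3)$, and let $Z=\varphi(x_N,\Lambda)$. Then $h(Z^3)=r(x_N,\Lambda)\in\mathcal D_2^{\mathbb C}$, again contradicting Lemma 2. ∎

## 4. An ambient class

Fix a nondecreasing unbounded sequence $\ell_k\ge2$ with $\ell_{k^2}\le\ell_k+1$, for instance $\ell_k=2+\log\log(k+3)$. Any such sequence is $O(\log\log k)$. Let $\mathcal Q$ consist of the smooth functions that locally satisfy, for some $C$ and $p$,
$$|\partial^\alpha f|\le C\,k!\,\ell_k^{pk}\qquad\text{for all }\alpha,\quad k=|\alpha|.$$

Put $M_k=\ell_1\cdots\ell_k$, so that $M_k\le\ell_k^k\le M_k^4$. Locally, $\mathcal Q$ is the increasing union of the Denjoy–Carleman classes with the log-convex weights $(M_k^p)_k$. These are closed under differentiation. They are quasianalytic because $\sum_k1/(k\ell_k^p)=\infty$. So $\mathcal Q$ is a quasianalytic class [BM].

The sequence $\ell$ can grow arbitrarily slowly. Hence $\mathcal Q$ can be placed inside any given non-analytic Denjoy–Carleman class.

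We use two published results about a quasianalytic Denjoy–Carleman class $C^W$ that is closed under differentiation.

- **(F1)** [BBB, Theorem 1.1]. Let $G(x,y)\ne0$ be a germ of class $C^W$. Let $H\in\mathbb R[[x]]$ satisfy $H(0)=0$ and $G(x,H)=0$. Then, for some $p$, $H$ is the Taylor series of a solution in the class with weight $(W_{pk})_k$.
- **(F2)** [RSW, §5]. Let $B$ be definable in the real field with restricted $C^W$ functions, and let $0\in\overline B\setminus B$. Then there is an arc $\gamma$ of class $C^W$ with $\gamma(0)=0$ and $\gamma(t)\in B$ for small $t>0$.

Since $\ell_{pk}\le\ell_k^2$ for $k\ge p$, (F1) holds within $\mathcal Q$. In particular, formal divisibility implies divisibility in $\mathcal Q_n$.

The next lemma is a version of [BBB, Lemma 3.1].

**Lemma 4.** *If $f\in\mathbb R[[x_1]]$ and both $f(t^m)$ and $f(-t^m)$ lie in $\mathcal Q_1$, then $f\in\mathcal Q_1$.*

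*Proof.* On a small fixed interval around $0$, put $|b|_j=\sup|b^{(j)}|/j!$. If $b(0)=0$, then $|b/t|_j\le|b|_{j+1}$.

The operator $Lb=b'/(mt^{m-1})$ preserves the smooth functions whose Taylor series lies in $\mathbb R[[t^m]]$. On them, $|Lb|_j\le\frac{j+m}{m}|b|_{j+m}$, and hence $|L^kb|_0\le k!\,|b|_{mk}$.

Let $b_\pm$ represent $f(\pm t^m)$, and define $\tilde f(\pm x)=b_\pm(x^{1/m})$ for $x\ge0$. The $k$-th derivative of $b_\pm(x^{1/m})$ is $(L^kb_\pm)(x^{1/m})$. So $\tilde f$ is smooth, has Taylor series $f$, and satisfies the estimates defining $\mathcal Q$. ∎

**Proposition 5.** *Let $g\in\mathcal Q_{n+1}$ be hyperbolic of order $d$. For $x$ near $0$, $g(x,\cdot)$ has $d$ real zeros near $0$, counted with multiplicity. Moreover, $g$ admits division in $\mathcal Q$.*

For polynomial $g$, division is due to [CC]. For general germs we use the classical method of holomorphic approximation (compare [BK]).

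*Proof.* **Step 1: real zeros.** Take any sufficiently small $\sigma>0$. Then $|\partial_y^dg|\ge c>0$ for $|y|\le\sigma$ and small $x$. Let $B$ be the definable set of small $x$ for which $g(x,\cdot)$ has fewer than $d$ zeros in $(-\sigma/2,\sigma/2)$. Clearly $0\notin B$.

Suppose that $0\in\overline B$, and take $\gamma$ from (F2). After replacing $t$ by a power, the formal roots of $g(\gamma(t),y)$ lie in $t\mathbb R[[t]]$. By (F1) they lie in $\mathcal Q_1$. By quasianalyticity, they give $d$ zeros with multiplicity for small $t>0$, a contradiction.

So for small $x$ there are $d$ zeros $\lambda_i(x)\in(-\sigma/2,\sigma/2)$. Write
$$g=UP,\qquad P(x,y)=\prod_i(y-\lambda_i(x)).$$
The Hermite–Genocchi formula gives
$$U(x,y)=\int\partial_y^dg\Big(x,\ s_0y+\sum s_i\lambda_i(x)\Big)\,ds,$$
where the integral is over the standard $d$-simplex. Hence $|U|\ge c/d!$, and each $y$-derivative of $U$ is bounded uniformly in $x$.

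**Step 2: approximation.** Put $\varepsilon_N=1/\ell_N$ and
$$\Omega_N(\rho,p)=\{z:\ |\operatorname{Re}z_i|<\rho,\ |\operatorname{Im}z_i|<\varepsilon_N^p\text{ for all }i\}.$$
Call a sequence *negligible* if it is $O(\exp(-N\varepsilon_N^{p'}))$ for some $p'$. Negligibility survives multiplication by powers of $N$ or $\ell_N$. The tail sums of a negligible sequence are $O(1/N)$.

An *approximating sequence* consists of bounded holomorphic functions $F_N$ on $\Omega_N(\rho,p)$, for large $N$, with $\sup_{\Omega_N}|F_N-F_{N-1}|$ negligible. We claim that the germs of their limits on real points are exactly the germs of $\mathcal Q^{\mathbb C}$.

Given such a sequence, Cauchy's inequalities bound the derivatives of order $k$ of $F_N-F_{N-1}$, on a smaller real cube, by
$$Ck!\,\ell_N^{pk}\exp(-N\varepsilon_N^{p'}).$$
The sum over $N\le k^4$ is at most $C'k!(\ell_k+2)^{pk}$. The sum over $N>k^4$ is at most $C'k!$. So the limit is in $\mathcal Q^{\mathbb C}$.

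Conversely, expand $f\in\mathcal Q^{\mathbb C}$ on a small cube in Chebyshev polynomials:
$$f=\sum_\nu c_\nu\prod_iT_{\nu_i}(z_i/2\rho).$$
Substitute $z_i=2\rho\cos\theta_i$ and integrate by parts. For $\max\nu_i=N$, this gives $|c_\nu|\le C(k\ell_k^p/N)^k$ for all $k$. With $k=\lfloor N\varepsilon_N^{p+1}\rfloor$, we get $|c_\nu|\le C'\exp(-N\varepsilon_N^{p+1})$.

Also $|T_j(z/2\rho)|\le e^{Cj|\operatorname{Im}z|}$ for $|\operatorname{Re}z|\le\rho$. So the partial sums form an approximating sequence on $\Omega_N(\rho,p+2)$. This proves the claim.

After shrinking $\rho$ and increasing $p$, each fixed derivative of $F_N-F_{N-1}$ is negligible on $\Omega_N$. Then each fixed derivative of $F_N$ is bounded on $\Omega_N$ uniformly in $N$, and each fixed derivative of $F_N-f$ is $O(1/N)$ on real points.

**Step 3: division.** Take such sequences $F_N,G_N$ for $f,g$ on $\Omega_N(\rho,p)$. Take $\sigma<\rho$, and $\rho'<\rho$ so small that Step 1 applies for $|x_i|\le\rho'$. Put $v_N=\varepsilon_N^{p+1}$ and
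$$R_N=\{|\operatorname{Re}y|\le\sigma,\ |\operatorname{Im}y|\le v_N\},\qquad V_N=\Omega_N\big(\rho',(p+1)(d+1)\big)\subset\mathbb C^n.$$
For $z\in V_N$, $x=\operatorname{Re}z$ and $y=u+iw\in R_N$, Taylor's formula gives, uniformly,
$$G_N(z,y)=\Big(\sum_{k\le d}\partial_y^kU(x,u)\frac{(iw)^k}{k!}\Big)P(x,y)+O(v_N^{d+1}).\tag{2}$$
The bracket is continuous in $y$ and equals $U(x,u)+O(v_N)$. On $\partial R_N$ we have $|P|\ge v_N^d$.

Hence, for large $N$, $|G_N|\ge c'v_N^d$ on $\partial R_N$. By the argument principle, $G_N(z,\cdot)$ has exactly $d$ zeros in $R_N$. By (2), each lies within $O(v_N^{1+1/d})$ of some $\lambda_i(x)$. Let $P_N(z,y)$ be the monic polynomial with these zeros. Then $|P_N|\ge(v_N/2)^d$ on $\partial R_N$.

By Rouché's theorem, the $d$ zeros of $G_{N-1}(z,\cdot)$ also lie inside $R_N$ for $z\in V_N$. So the power sums of the roots of $P_N$ and $P_{N-1}$ are given by
$$\frac1{2\pi i}\oint_{\partial R_N}y^k\,\frac{\partial_yG}{G}\,dy,\qquad G=G_N,\ G_{N-1}.$$
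Their differences are negligible. Thus the coefficients of $P_N$ form approximating sequences. The limit $P_\infty$ lies in $\mathcal Q_n^{\mathbb C}[y]$ and satisfies $P_\infty(0,y)=y^d$.

Now $F_N=q_NP_N+r_N$, where, with $z$ suppressed,
$$q_N(y)=\frac1{2\pi i}\oint_{\partial R_N}\frac{F_N(\xi)\,d\xi}{P_N(\xi)(\xi-y)},\qquad r_N(y)=\frac1{2\pi i}\oint_{\partial R_N}\frac{F_N(\xi)}{P_N(\xi)}\,\frac{P_N(\xi)-P_N(y)}{\xi-y}\,d\xi.$$
For $(z,y)\in V_N\times\frac12R_N$, the contours for index $N-1$ can be moved to $\partial R_N$. There all denominators are bounded below by a fixed power of $\varepsilon_N$. So $q_N$ and the coefficients of $r_N$ form approximating sequences. In the limit, $f=qP_\infty+r$ in $\mathcal Q^{\mathbb C}$, with $\deg_yr<d$.

For $F_N=G_N$ we have $r_N=0$. Thus $g=U_\infty P_\infty$, and $U_\infty$ is a unit because $g$ has order $d$. Taking real parts in $f=(q/U_\infty)g+r$ finishes the proof. ∎

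## 5. Derivations of the Puiseux field

We will cut $\mathcal S$ out of $\mathcal Q$ by requiring a chain rule for certain derivations of $\mathbb K$. This condition passes to Weierstrass remainders. In one variable, it forces a formal series to belong to $\mathcal Q_1$.

Let $\mathcal H_n$ be the set of $\Phi\in\mathbb C[[\tau,w_1,\dots,w_n]]$ such that $\Phi(\tau,u+iv)\in\mathcal Q_{1+2n}^{\mathbb C}$. These algebras contain the convergent series. They are closed under $\partial_{w_i}$, division by $\tau$, and $\tau\mapsto\tau^m$. They are also closed under substituting elements of $\mathcal H$ without constant term for the $w_i$.

A *chart* at $\eta\in\mathbb K^n$ is a choice of $\tau=t^{1/m}$ with $\eta\in\mathbb C((\tau))^n$, and of an integer $k\ge0$. Let $\mu$ be the part of $\eta$ of degree $\le k$ in $\tau$. Then $\eta=\mu+\tau^k\eta'$ with $\eta'\in(\tau\mathbb C[[\tau]])^n$.

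Let $\mathcal O_\eta$ be the set of germs at $\eta$, in the valuation topology, of the functions
$$w\longmapsto\tau^{-l}\,\Phi\big(\tau,(w-\mu)/\tau^k\big),\qquad\Phi\in\mathcal H_n,\quad l\ge0,$$
over all charts. If all derivatives of such a germ vanish at $\eta$, then $\Phi(\tau,\eta'+w)=0$, and so $\Phi=0$.

A germ represented in one chart is represented in every finer chart. So $\mathcal O_\eta$ is a ring, closed under partial derivatives.

These germs are also closed under composition. Indeed, in a sufficiently fine chart, the inner germ is congruent to its value at $\eta$ modulo any prescribed power of $\tau$. In the coordinates of the outer chart, it is then given by elements of $\mathcal H$ without constant term.

Call $D:\mathbb K\to\mathbb K$ *admissible* if
$$D(F(\eta))=\sum_i\partial_iF(\eta)\,D\eta_i\qquad\text{for all }n\geq0,\ \eta\in\mathbb K^n,\ F\in\mathcal O_\eta.$$
Such a map is a $\mathbb C$-linear derivation. Call $\eta$ *free* if no nonzero $F\in\mathcal O_\eta$ vanishes at $\eta$. The empty tuple is free.

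**Lemma 6.** *Let $\eta\in\mathbb K^n$ be free.*

*(i) If $a\in\mathbb K$ and $(\eta,a)$ is not free, then $a=F(\eta)$ for some $F\in\mathcal O_\eta$.*

*(ii) There is an admissible $D$ with any prescribed values $D\eta_i\in\mathbb K$.*

*Proof.* (i) In some chart there is a relation $\Phi(\tau,\eta',a')=0$, with $0\ne\Phi=\sum_j\Phi_j(\tau,w)y^j\in\mathcal H_{n+1}$. Each $\Phi_j$ lies in $\mathcal H_n$, so freeness gives $\Phi(\tau,\eta',y)\ne0$. Replacing $\Phi$ by a $y$-derivative, we may assume that $a'$ is a simple root.

Let $\nu=\operatorname{ord}_\tau\partial_y\Phi(\tau,\eta',a')$ and $N=2\nu+2$. Write $\eta'=\mu'+\tau^N\eta''$, where $\mu'$ is the part of degree $\le N$. Apply Lemma 1 to $\Phi(\tau,\mu'+\tau^Nw,y)$ and the truncation of $a'$ modulo $\tau^N$. This gives a formal root $\Lambda(\tau,w)$.

The same lemma with the parameters $(\operatorname{Re}w,\operatorname{Im}w)$ shows that $\Lambda\in\mathcal H_n$. By uniqueness, $a'=\Lambda(\tau,\eta'')$, as required.

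(ii) By Zorn's lemma, extend the entries of $\eta$ to a maximal set $B\subset\mathbb K$ whose finite tuples of distinct elements are all free. By (i), each $a\in\mathbb K$ equals $F(\beta)$ for such a tuple $\beta$ and some $F\in\mathcal O_\beta$. By freeness, $F$ is unique up to the order of the variables and the addition of unused ones.

Choose $D$ arbitrarily on $B$, and put $Da=\sum\partial_iF(\beta)D\beta_i$. This is well defined, and it is admissible by the chain rule. ∎

**Definition.** A series $f\in\mathbb C[[x_1,\dots,x_n]]$ is *good* if
$$D\big(\partial^\alpha f(\gamma)\big)=\sum_i\partial_i\partial^\alpha f(\gamma)\,D\gamma_i\tag{3}$$
for every admissible $D$, every $\gamma\in\mathfrak m^n$ and every $\alpha\in\mathbb N^n$.

**Lemma 7.** *(a) The good series form algebras that contain the convergent series and are closed under differentiation and composition.*

*(b) If $f=qg$, with $f,g$ good and $g\ne0$, then $q$ is good.*

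*(c) Let $\lambda_1,\dots,\lambda_s\in\mathbb C$ be distinct, and let $g_i\in\mathbb C[[x,y]]$ be good and regular of order $d_i$. Let $r=\sum_{j<d}r_j(x)y^j$, where $d=\sum d_i$. If each $r(x,\lambda_i+y)$ is congruent modulo $g_i$ to a good series, then all the $r_j$ are good.*

*Proof.* Convergent series lie in $\mathcal H_n$, so they are good. The rest of (a) follows from the Leibniz and chain rules.

Fix $D$ and $\gamma$. Let $Tf=\sum_\alpha\partial^\alpha f(\gamma)X^\alpha/\alpha!\in\mathbb K[[X]]$. The map $T$ is an injective ring homomorphism. Put
$$\delta f=\Big(D-\sum_i(D\gamma_i)\,\partial_{X_i}\Big)Tf,$$
where $D$ acts on coefficients. Then $\delta(fg)=\delta f\,Tg+Tf\,\delta g$. Condition (3), for all $\alpha$, says exactly that $\delta f=0$.

In (b) we get $\delta q\,Tg=0$, so $\delta q=0$.

For (c), suppose that not all $\delta r_j$ vanish. Let $X^\beta$ be a monomial of least degree occurring in any of them. Let $c_j$ be its coefficient in $\delta r_j$. Then $S(y)=\sum c_jy^j\in\mathbb K[y]$ is nonzero and has degree $<d$.

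Let $\eta\in\mathfrak m$ be a root of $P_{g_i}(\gamma,\cdot)$, of multiplicity $e$. Write $r(x,\lambda_i+y)=f_i+q_ig_i$ with $f_i$ good. Applying $\delta$ at $(\gamma,\eta)$ gives
$$\sum_j(\delta r_j)(X)\,(\lambda_i+\eta+Y)^j=\delta q_i\cdot Tg_i\qquad\text{in }\mathbb K[[X,Y]].$$
Here $Tg_i|_{X=0}=Y^e\cdot\text{unit}$. Comparing the parts of lowest degree in $X$, we see that $Y^e$ divides $S(\lambda_i+\eta+Y)$.

As $i$ and $\eta$ vary, this gives $d$ roots of $S$ with multiplicity, a contradiction. ∎

**Lemma 8.** *Every good series $f\in\mathbb R[[x_1]]$ belongs to $\mathcal Q_1$. The corresponding function is analytic on a punctured neighbourhood of $0$.*

*Proof.* Let $\gamma=\pm\sum_{j\ge1}j!\,t^j$. This element is free. Otherwise, Lemma 6(i) for the empty tuple gives $\gamma=\tau^{-l}\Phi(\tau)$, with $\tau=t^{1/m}$ and $\Phi\in\mathcal Q_1^{\mathbb C}$. This implies $j!\le C\ell_{mj+l}^{\,p(mj+l)}$ for all $j$, which is false.

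The pair $(\gamma,f(\gamma))$ is not free. Otherwise some admissible $D$ would have $D\gamma=0$ and $D(f(\gamma))=1$, contrary to (3). So $f(\gamma)=F(\gamma)$ for some $F\in\mathcal O_\gamma$.

Choose an admissible $D$ with $D\gamma=1$. Applying it repeatedly gives $f^{(j)}(\gamma)=F^{(j)}(\gamma)$ for all $j$. Hence, in any sufficiently fine chart, $F$ is represented by the series
$$\Psi(\tau,w):=f\big(\mu(\tau)+\tau^kw\big).$$
Since $\mathcal H_1$ is closed under division by $\tau$, we have $\Psi\in\mathcal H_1$.

Use the same $\tau=t^{1/m}$ for both signs, and take $k\ge m$. Then $\mu=\pm\tau^m(1+\cdots)$ is a real polynomial, so $\mu=\pm\sigma^m$ for a real analytic coordinate $\sigma$. Setting $w=0$ gives $f(\pm\sigma^m)\in\mathcal Q_1$. By Lemma 4, $f\in\mathcal Q_1$.

By quasianalyticity, the germ $\Psi(\tau,u+iv)$ satisfies the Cauchy–Riemann equations in $(u,v)$ near the origin. For the same reason, it equals $f(\mu(\tau)+\tau^ku)$ when $v=0$. So $f$ is analytic at $\mu(\tau)$ for all small $\tau>0$. For the two signs, these points fill a punctured neighbourhood of $0$. ∎

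**Lemma 9.** *There is $h\in\mathcal Q(\mathbb R)$ that is analytic on $\mathbb R\setminus\{0\}$, is not analytic at $0$, and has a good Taylor series at $0$.*

*Proof.* For $j\ge1$, put
$$\rho_j=2^{-j},\qquad z_j=\rho_j+i\rho_j^{\sqrt2},\qquad a_j=2^{-j}\inf_{k\ge0}\ell_k^k\rho_j^{2k+2}.$$
Each $a_j$ is positive because $\ell_k\to\infty$. Define
$$h(z)=\sum_ja_j\Big(\frac1{z-z_j}+\frac1{z-\bar z_j}\Big).$$
This function is meromorphic on $\mathbb C\setminus\{0\}$ and real on $\mathbb R$. Its poles accumulate at $0$. By the identity theorem, $h|_{\mathbb R}$ is not analytic at $0$.

Suppose that a complex polynomial $\Pi$ in real variables satisfies, on a compact box around $0$,
$$|\Pi-z_j|\ge\rho_j^2,\qquad|\Pi-\bar z_j|\ge\rho_j^2\qquad\text{for all }j.\tag{4}$$
The same bounds with $\rho_j^2/2$ hold within complex distance $c\rho_j^2$ of the box. By Cauchy's inequalities, the derivatives of order $k$ of the $j$-th term of $h\circ\Pi$ are bounded by
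$$4a_j\,k!\,c^{-k}\rho_j^{-2k-2}\le2^{2-j}\,k!\,c^{-k}\ell_k^k.$$
So $h\circ\Pi$ is of class $\mathcal Q^{\mathbb C}$ and can be differentiated termwise. Taking $\Pi=x_1$ gives $h\in\mathcal Q(\mathbb R)$. Write $\hat h$ for its Taylor series at $0$. If $\Pi(0)=0$, termwise differentiation shows that $h\circ\Pi$ has Taylor series $\hat h(\Pi)$.

We check (3) for $\hat h$. For $\gamma=0$, both sides vanish. Otherwise, let $\gamma\in\tau\mathbb C[[\tau]]$ have order $e$ in $\tau$, and take the chart with $k=2e$. We claim that
$$\Pi(\tau,u,v)=\mu(\tau)+\tau^{2e}(u+iv)$$
satisfies (4) for small real $\tau$ and $|u|,|v|\le1$.

If not, (4) fails along a sequence with $\tau\to0$, and necessarily $\tau\ne0$ and $j\to\infty$. Along this sequence,
$$\rho_j\asymp|\Pi|\asymp|\tau|^e,\qquad|\operatorname{Im}\Pi|\asymp\rho_j^{\sqrt2}\asymp|\tau|^{e\sqrt2}.$$
Since $\operatorname{Im}\Pi=\operatorname{Im}\mu(\tau)+O(\tau^{2e})$, we get $|\operatorname{Im}\mu(\tau)|\asymp|\tau|^{e\sqrt2}$. This is impossible, because $\operatorname{Im}\mu$ is a polynomial and $e\sqrt2$ is irrational.

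Thus $\hat h(\mu+\tau^{2e}w)\in\mathcal H_1$. So the germ at $\gamma$ of $\hat h:\mathfrak m\to\mathbb K$ lies in $\mathcal O_\gamma$, as do the germs of its derivatives. Now (3) follows from admissibility. ∎

## 6. Proof of Theorem B

For an open set $V\subset\mathbb R^n$, define
$$\mathcal S(V)=\{f\in\mathcal Q(V):\text{ the Taylor series of }f\text{ at every point of }V\text{ is good}\}.$$

**The axioms.** This is a subsheaf of $\mathcal Q$, so the Taylor map is injective on its germs. By Lemma 7(a), it is a sheaf of algebras, contains the analytic functions, and is closed under composition. By Lemma 7(b), it is closed under division by a coordinate.

Let $g\in\mathcal S$ have $\partial_yg\ne0$, and let $\psi\in\mathcal Q$ solve $g(x,\psi(x))=0$. At each point of the graph, $\psi(x)\equiv y$ modulo $g$. Lemma 7(c) with $d=1$ gives $\psi\in\mathcal S$.

So $\mathcal S$ is a quasianalytic class. It contains the non-analytic function of Lemma 9. By the choice of $\ell$ in §4, it can be placed inside any given non-analytic Denjoy–Carleman class.

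**(a) Two variables.** Let $f,g\in\mathcal S_2$, with $g$ regular of order $d$. Write formally $f=qg+\sum_{j<d}r_j(x_1)y^j$.

The $r_j$ are good by Lemma 7(c). By Lemma 8, they are germs of $\mathcal Q_1$ that are analytic off $0$. Hence $r_j\in\mathcal S_1$.

By (F1), $q\in\mathcal Q_2$, and the division identity holds on a neighbourhood of $0$. Near $0$, the Taylor series of $g$ is nonzero at every point, since $\partial_y^dg\ne0$. Lemma 7(b) at each point gives $q\in\mathcal S_2$.

**(b) Hyperbolic germs.** Let $f,g\in\mathcal S_{n+1}$, with $g$ hyperbolic of order $d$. Proposition 5 gives $f=qg+\sum_{j<d}r_j(x)y^j$ near $0$, with $q$ and the $r_j$ of class $\mathcal Q$.

For each $a$ near $0$, the function $g(a,\cdot)$ has distinct real zeros $\lambda_i$ near $0$ whose multiplicities add up to $d$. Apply Lemma 7(c) to the Taylor series of $g$ at the points $(a,\lambda_i)$. It shows that the Taylor series of each $r_j$ at $a$ is good. So $r_j\in\mathcal S_n$, and Lemma 7(b) gives $q\in\mathcal S_{n+1}$. ∎

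The Corollary follows from Theorems A and B, since division in one variable holds in every quasianalytic system.

## References

[ABBNZ] F. Acquistapace, F. Broglia, M. Bronshtein, A. Nicoara, N. Zobin, *Failure of the Weierstrass preparation theorem in quasi-analytic Denjoy–Carleman rings*, Adv. Math. 258 (2014), 397–413.

[BBB] A. Belotto da Silva, I. Biborski, E. Bierstone, *Solutions of quasianalytic equations*, Selecta Math. 23 (2017), 2523–2552; arXiv:1605.01425.

[BK] A. Belotto da Silva, A. Kiro, *Division and noetherianity in quasianalytic Denjoy–Carleman classes*, arXiv:2610.40265 (2026).

[BM] E. Bierstone, P. D. Milman, *Resolution of singularities in Denjoy–Carleman classes*, Selecta Math. 10 (2004), 1–28.

[BS] J. Bochnak, J. Siciak, *Analytic functions in topological vector spaces*, Studia Math. 39 (1971), 77–112.

[CC] J. Chaumat, A.-M. Chollet, *Division par un polynôme hyperbolique*, Canad. J. Math. 56 (2004), 1121–1144.

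[Ch] C. L. Childress, *Weierstrass division in quasianalytic local rings*, Canad. J. Math. 28 (1976), 938–953.

[ES] A. Elkhadiri, H. Sfouli, *Weierstrass division theorem in quasianalytic local rings*, Studia Math. 185 (2008), 83–86.

[PR] A. Parusiński, J.-P. Rolin, *A note on the Weierstrass preparation theorem in quasianalytic local rings*, Canad. Math. Bull. 57 (2014), 614–620; arXiv:1303.4424.

[RSW] J.-P. Rolin, P. Speissegger, A. J. Wilkie, *Quasianalytic Denjoy–Carleman classes and o-minimality*, J. Amer. Math. Soc. 16 (2003), 751–777.

[W] A. J. Wilkie, *Some local definability theory for holomorphic functions*, in Model Theory with Applications to Algebra and Analysis, Vol. 1, Cambridge Univ. Press, 2008, 197–213.
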